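\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sCl}{\mathcal{C}l}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Aut}{Aut}
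\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Global quotients up to dimension six]{On quotient singularities and global quotients up to dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex quasi-projective variety of dimension at most six
with isolated quotient singularities is the quotient of a smooth variety
by a finite group, which answers a question of Fulton for these varieties.
The same holds for split abelian quotient singularities.
In the same dimensions, we split Brauer classes by smooth Galois covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

In 1957, Henri Cartan \cite{Cartan} showed that the quotient of a complex
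manifold by a finite group is a normal space, which is locally of the form
$\CC^n/H$ for a finite subgroup $H\subset\GL_n(\CC)$.
A complex variety $X$ with this local structure is said to have
\emph{quotient singularities}.
At a point $x\in X$, one may choose $H$ without pseudo-reflections.
It is then unique up to conjugacy, and we call it the \emph{local group} $H_x$.

Fulton asked whether Cartan's theorem has a global converse,
see \cite[Question 1.1]{GS}:
is every variety with quotient singularities a \emph{global quotient},
that is, of the form $U/G$ for a smooth variety $U$ and a finite group $G$?
The local charts need not extend to a cover of $X$.
For example, if $X$ is singular and its smooth locus is simply connected,
then $U\to X$ has to ramify along a divisor, and the problem is to find
such a divisor.

If one allows $G$ to be a linear algebraic group, then the answer is positive
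by work of Edidin, Hassett, Kresch, and Vistoli \cite{EHKV}.
For quasi-projective $X$, Kresch and Vistoli \cite{KV} constructed finite
covers $U\to X$ with $U$ smooth, but these are not Galois and their
Galois closures may be singular.
Geraschenko and Satriano \cite[Theorem 1.2]{GS} proved that a quasi-projective
$X$ is a global quotient if all $H_x$ are abelian and
Weil divisors on $X$ generate the class groups
$\Cl(\widehat{\OO}_{X,x})=\Hom(H_x,\CC^\times)$.
They also showed that this condition characterizes the quotients by finite
\emph{abelian} groups, so that going further requires non-abelian covers.

In this article, we obtain such covers from the monodromy of families of
complete intersections.
We work over $\CC$, and points are closed points.
The local class groups of $X$ are the stalks of the \'etale sheaf $\sCl_X$
associated to $X'\mapsto\Cl(X')$.
We call the singularities of $X$ \emph{split abelian} if, for every $x\in X$,
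the group $H_x$ is abelian and the map
$$
H^0(X,\sCl_X)\,\to\,\Hom(H_x,\CC^\times)
$$
is surjective.
Our main theorem reads as follows.

\begin{Theorem}\label{thm:main}
Let $X$ be a quasi-projective variety with quotient singularities and
$\dim X\leq6$.
Assume that one of the following holds:
\begin{enumerate}
\item\label{case:isolated} the singularities of $X$ are isolated,
\item\label{case:split} the singularities of $X$ are split abelian,
\item\label{case:two} all local groups have order at most $2$.
\end{enumerate}
Then, there exist a smooth quasi-projective variety $U$ and a finite group $G$
acting on it with $X\cong U/G$.
\end{Theorem}

In case (\ref{case:isolated}), there is no assumption on the local groups or on
the class group of $X$.
Case (\ref{case:split}) is a condition along the singular locus only.
It is weaker than the condition of \cite{GS}, which asks in addition that
enough sections of $\sCl_X$ come from divisors on $X$.
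In arbitrary dimension, our proof shows that $X$ becomes a global quotient after
removing a closed subset of codimension at least $7$, which in case
(\ref{case:isolated}) contains no singular point.

\subsection{Galois covers of stacks}
We deduce Theorem \ref{thm:main} from a Galois version of the covering theorem
of Kresch and Vistoli.

\begin{Theorem}\label{thm:stacks}
Let $\cX$ be a smooth, connected, and separated Deligne--Mumford stack of finite
type with quasi-projective coarse space $X$.
Let $\cE$ be a vector bundle on $\cX$, let $A$ be a finite abelian group acting
$\OO_\cX$-linearly on $\cE$, and let $\Gamma\subset X$ be a finite set.
Assume that
\begin{enumerate}
\item[(a)] for every point $x$, the stabilizer $\Aut(x)$ acts faithfully on the
fiber $\cE_x$, and
\item[(b)] for $x\notin\Gamma$, the image of $\Aut(x)$ in $\GL(\cE_x)$ is
contained in that of $A$.
\end{enumerate}
Then, there exist an open subset $X'\subseteq X$ containing $\Gamma$, whose
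complement has codimension at least $7$, a smooth variety $U$, and a finite flat
surjection $U\to\cX\times_XX'$, such that $U\to X'$ is the quotient by a finite
group.
\end{Theorem}

If $\dim X\leq6$, then $X'=X$.
The generic stabilizer of $\cX$ may be non-trivial, so the theorem also applies
to gerbes.

\begin{Corollary}\label{cor:brauer}
Let $X$ be a smooth quasi-projective variety with $\dim X\leq 6$ and let
$\alpha\in\Br(X)$.
Then, there exists a finite, possibly ramified, Galois cover $U\to X$ such that
$U$ is smooth and $\alpha_U=0$.
\end{Corollary}

\subsection{Level structures and simple singularities}\label{subsec:setup}
All our covers are pulled back from the following universal one.
Let $A$ be a finite abelian group and let $E$ be a representation of $A$ of
dimension $N\geq8$, such that all eigenspaces of all elements $a\neq1$ have
codimension at least $13$.
Put $c:=N-7$, let $d\geq56\,|A|$ be a multiple of $|A|$, and set
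$$
S\,:=\,\left((\Sym^dE^\vee)^A\right)^{\oplus c},\qquad
\bK\,:=\,\GL(E)^A\times\GG_m.
$$
Here, $\GL(E)^A$ is the centralizer of $A$, and $\GG_m$ acts on $S$ by scaling.
An element $f=(f_1,\ldots,f_c)\in S$ defines a subscheme $Y_f$ of the projective
space $\PP=\PP^{c+6}$ of lines in $E$.
Let $S^\sm\subset S$ be the open subset where $Y_f$ is smooth of dimension $6$,
and let
$$
T^\sm\,\to\,S^\sm
$$
be the finite \'etale cover whose fiber over $f$ is the set of bases of
$H^6(Y_f,\FF_3)$.
It is a torsor under $G_0:=\GL_b(\FF_3)$, where $b=b_6(Y_f)$.
Let $T\to S$ be the normalization of $S$ in $T^\sm$.
The commuting actions of $\bK$ and $G_0$ on $T^\sm$ extend to $T$.
The subgroup $A\subset\GL(E)^A$ acts trivially on $S$ and thus, it acts on
every fiber $T_f$.

\begin{Theorem}\label{thm:level}
There exists a $\bK$-invariant open subset $S'\subseteq S$ containing $S^\sm$,
whose complement has codimension at least $7$, such that $T':=T\times_SS'$ is
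smooth and $A$ acts freely on $T'$.
\end{Theorem}

The reason is that outside codimension $7$, one only meets singularities of type
ADE.
In even dimension, their monodromy groups are Weyl groups, and the associated
covers of their deformation spaces are smooth by results of Arnold \cite{Arnold}
and Brieskorn \cite{Brieskorn}.
For these Weyl covers in the deformation theory of projective varieties,
see Casalaina-Martin and Laza \cite{CML}.

Several other ideas that we use are known.
Killing automorphisms by level structures goes back to Serre
\cite{SerreRigidity}, and Javanpeykar and Loughran \cite{JL1,JL2} did this for
smooth complete intersections.
Looijenga \cite{Looijenga} used level structures to write $\overline{M}_g$ as a
global quotient.
Free actions on complete intersections are the Godeaux--Serre construction
\cite{SerreTopology}, and general complete intersections in projective bundles
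over a stack appear in \cite{KV}.

\subsection{Outlook}
We do not answer Fulton's question in general.
In codimension $7$, the varieties $Y_f$ acquire singularities of type
$\widetilde{E}_6$.
Their monodromy groups are infinite, and our argument stops there.
In particular, we do not know whether Theorem \ref{thm:main} holds in dimension
$7$ and higher.
We also make no claim about other non-isolated singularities or about positive
characteristic.

\tableofcontents

\section{Level structures on complete intersections:~Theorem \ref{thm:level}}

We keep the notation of \S\ref{subsec:setup}.
We treat the smooth $Y_f$ in \S\ref{subsec:smooth}, bound the locus of bad
singularities in \S\ref{subsec:codim}, and describe $T$ outside this locus in
\S\ref{subsec:monodromy}.

We will use that the integral cohomology of a smooth complete intersection is
torsion-free, as well as Minkowski's lemma: a finite subgroup of $\GL_b(\ZZ)$
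injects into $\GL_b(\FF_3)$.
Thus, if $f\in S^\sm$ and a finite group acts faithfully on $H^6(Y_f,\ZZ)$, then
it acts freely on the set of bases of $H^6(Y_f,\FF_3)$.

\subsection{Smooth complete intersections}\label{subsec:smooth}
Faithfulness on cohomology is known in much greater generality, see
\cite{JL1,JL2}.
In our case, the proof is short.

\begin{Lemma}\label{l:smooth}
Let $H\subset\GL(E)^A$ be a finite subgroup that contains no non-trivial scalar.
\begin{enumerate}
\item\label{l:smooth::free} If $H$ fixes $f\in S^\sm$, then it acts freely on
$T_f$.
\item\label{l:smooth::exist} If $|A|\cdot|H|$ divides $d$, then the
$HA$-invariant forms of degree $d$ have no base point on $\PP$, and a general
element of $S^H$ lies in $S^\sm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $h\in H$ acts trivially on $H^6(Y_f,\ZZ)$.
Then, it acts trivially on $H^0(Y_f,\omega_{Y_f})$.
Since $\omega_{Y_f}=\OO(cd-c-7)$ is very ample, $h$ fixes $Y_f$ pointwise.
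Since $Y_f$ is irreducible and spans $\PP$, the element $h$ is a scalar, and
so $h=1$.
Minkowski's lemma now gives (\ref{l:smooth::free}).

Given $p\in\PP$, choose a linear form that vanishes nowhere on the $HA$-orbit
of $p$.
The product of its $HA$-translates is invariant and non-zero at $p$, and a
power of this product has degree $d$.
Thus, there are no base points, and Bertini's theorem gives
(\ref{l:smooth::exist}).
\end{proof}

Taking $H=1$, we see that $S^\sm$ is non-empty.
Taking $H=A$ in (\ref{l:smooth::free}), we see that $A$ acts freely on $T^\sm$.

\subsection{The codimension estimate}\label{subsec:codim}
Let $\OO=\CC\{x_1,\ldots,x_7\}$ with maximal ideal $\mm$ and put $J:=\OO/\mm^8$.
The Tjurina number of $g\in\OO$ is
$$
\tau(g)\,:=\,\dim\OO/(g,\partial_1g,\ldots,\partial_7g)\,\leq\,\infty.
$$

\begin{Lemma}\label{l:jets}
For $1\leq t\leq7$, the condition $\tau(g)\geq t$ depends only on the class of
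$g$ in $J$, and it defines a closed subset $\Sigma_t\subset J$ of codimension at
least $7+t$.
If $1\leq\tau(g)\leq6$, then $g$ defines a singularity of type ADE.
\end{Lemma}

\begin{proof}
By Nakayama's lemma, an ideal $I$ has colength at least $t$ if and only if
$I+\mm^t$ does.
This shows that $\Sigma_t$ is well-defined, and it is closed by semicontinuity.
We have $\Sigma_1=\mm^2/\mm^8$, which has codimension $8$ in $J$.

The rest is the beginning of Arnold's classification, see \cite{Arnold} or
\cite[\S\S15--16]{AGV1}.
For $k\leq6$, the germs of type $A_k$, $D_k$, or $E_k$ are determined by their
$7$-jets, they satisfy $\tau=k$, and they form a subset of codimension $k-1$ in
$\mm^2/\mm^8$.
We sort the remaining germs by the corank of the Hessian and by the cubic term
on its kernel:
\begin{center}
\begin{tabular}{clll}
corank & cubic term & not of type & codimension in $\mm^2/\mm^8$\\
\hline
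$1$ & & $A_2,\ldots,A_6$ & $1+5$\\
$2$ & $x^2y$ & $D_5,D_6$ & $3+1+2$\\
$2$ & $x^3$ & $E_6$ & $3+2+1$\\
$2$ & $0$ & & $3+4$\\
$\geq3$ & & & $6$
\end{tabular}
\end{center}
The germs in this table have $\tau\geq7$, and they form a subset of codimension
$6$.
Thus, $\Sigma_t$ has codimension at least $8+(t-1)$ in $J$.
\end{proof}

Let $\Phi\subset\PP$ be the set of points with non-trivial stabilizer in $A$.
It is a union of projectivized eigenspaces, so that $\dim\Phi\leq c-7$ or
$\Phi=\emptyset$.
If $p_1,\ldots,p_r\in\PP\setminus\Phi$ lie in distinct $A$-orbits and $r\leq7$,
then, after trivializing $\OO(d)$ near these points, the map
\begin{equation}\label{eq:jets}
S\,\to\,\bigoplus_{j=1}^r\left(\OO_{\PP,p_j}/\mm_{p_j}^8\right)^{\oplus c}
\end{equation}
is surjective.
Indeed, forms of degree at least $8q-1$ have arbitrary $7$-jets at any $q$
distinct points.
We apply this to the $r|A|$ points $ap_j$ and take $A$-invariants.

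For $f\in S$ and $p\in Y_f$, let $\tau_p(f)$ be the colength of the ideal of
$\OO_{\PP,p}$ generated by the $f_i$ and the $c\times c$ minors of their Jacobian
matrix.
If this matrix has rank $c-1$ at $p$, then $c-1$ of the $f_i$ cut out a smooth
germ of dimension $7$.
In this germ, $Y_f$ is defined by the restriction $g$ of the remaining equation,
and $\tau_p(f)=\tau(g)$.
We call $f$ \emph{good} if
\begin{enumerate}
\item[(i)] $Y_f\cap\Phi=\emptyset$,
\item[(ii)] the Jacobian matrix has rank at least $c-1$ at all points of $Y_f$,
and
\item[(iii)] $\sum_p\tau_p(f)\leq6$, where $p$ runs through representatives of
the $A$-orbits in $Y_f$.
\end{enumerate}
If $f$ is good, then Lemma \ref{l:jets} shows that $Y_f$ is a complete
intersection of dimension $6$ with at most six orbits of singular points, all of
type ADE.

\begin{Proposition}\label{prop:codim}
The closure $Z\subset S$ of the set of elements that are not good is
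$\bK$-invariant and has codimension at least $7$.
\end{Proposition}

\begin{proof}
The three conditions are $\bK$-invariant, and hence, so is $Z$.
We estimate the locus where each of them fails.

By Lemma \ref{l:smooth}, passing through a given point imposes $c$ independent
conditions on $f$.
Thus, (i) fails in codimension at least $c-\dim\Phi\geq7$.

Matrices of size $c\times(c+6)$ and rank at most $c-2$ have codimension $16$.
By \eqref{eq:jets}, the failure of (ii) at a given point $p\notin\Phi$ has
codimension $c+16$ in $S$.
Letting $p$ vary, we obtain codimension at least $10$.

Finally, assume that $f$ satisfies (i) and (ii), but not (iii).
Then, there are points $p_1,\ldots,p_r\in Y_f$ in distinct orbits and integers
$t_j\geq1$ with $\sum t_j=7$, such that the Jacobian matrix has rank $c-1$ at
$p_j$ and $\tau_{p_j}(f)\geq t_j$.
Let us count the conditions on the $7$-jet of $f$ at $p_j$.
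Up to renumbering, $f_1,\ldots,f_{c-1}$ vanish at $p_j$, which gives $c-1$
conditions, and they have independent differentials.
Once their jets are fixed, the jet of $f_c$ has to lie in the preimage of
$\Sigma_{t_j}$ under the linear surjection
$$
\OO_{\PP,p_j}/\mm_{p_j}^8\,\to\,
\OO_{\PP,p_j}/(\mm_{p_j}^8,f_1,\ldots,f_{c-1})\,\cong\,J.
$$
By Lemma \ref{l:jets}, the total codimension is at least
$(c-1)+(7+t_j)=\dim\PP+t_j$.
By \eqref{eq:jets}, the conditions at the different $p_j$ are independent.
Letting the points vary, we obtain codimension at least $\sum t_j=7$.
\end{proof}

\subsection{Local monodromy}\label{subsec:monodromy}
We need the following facts about a hypersurface singularity of type ADE in $7$
variables, with Weyl group $W$ and reflection representation $\hh$.
They hold whenever the number of variables is congruent to $3$ modulo $4$, see
\cite{Arnold,Brieskorn} and \cite[Chapter 3]{AGV2}.
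\begin{itemize}
\item The base $B$ of the miniversal deformation is a neighborhood of $0$ in
$\hh/W$, and the discriminant $\Delta\subset B$ is the image of the reflection
hyperplanes.
\item The middle homology of the Milnor fiber is the negative definite root
lattice of the same type, and the vanishing cycles are the roots.
\item The monodromy representation on this lattice is the surjection
$\pi_1(B\setminus\Delta)\to W$ defined by $\hh\to\hh/W$, followed by the
natural faithful action of $W$.
\end{itemize}

\begin{Proposition}\label{prop:local}
If $f\in S$ is good, then $T$ is smooth along $T_f$ and $A$ acts freely on
$T_f$.
\end{Proposition}

\begin{proof}
We work in the analytic topology.
Let $p_1,\ldots,p_r$ represent the orbits of singular points of $Y_f$.
Let $B_j\subset\hh_j/W_j$ be the base of the miniversal deformation of
$(Y_f,p_j)$, which we take to be the image of a small $W_j$-invariant ball
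$\widetilde{B}_j\subset\hh_j$, and let $\Delta_j$ be its discriminant.

The universal family over $S$ induces a map of germs $(S,f)\to\prod_jB_j$.
Its derivative is the natural map from $S$ to the sum of the Tjurina algebras.
These are annihilated by $\mm^6$, so the derivative is surjective by
\eqref{eq:jets}.
For $f'$ close to $f$, the variety $Y_{f'}$ misses $\Phi$ and it is smooth away
from small balls around the points $ap_j$.
By symmetry, it is smooth near $ap_j$ if and only if it is smooth near $p_j$.
Thus, $f$ has a neighborhood $B\cong B_0\times\prod_jB_j$ in $S$, where $B_0$ is
a ball, with
$$
B^*\,:=\,B\cap S^\sm\,\cong\,B_0\times\prod_j(B_j\setminus\Delta_j).
$$
Put $W:=\prod_jW_j$ and $\widetilde{B}:=B_0\times\prod_j\widetilde{B}_j$.
Then, $\widetilde{B}$ is smooth and $\widetilde{B}\to B$ restricts to a
$W$-torsor over $B^*$.

Fix $f'\in B^*$, put $Y:=Y_{f'}$, and identify $H^6(Y,\ZZ)$ with $H_6(Y,\ZZ)$.
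Let $M_j\subset Y$ be the Milnor fiber at $p_j$.
The translates $aM_j$ are pairwise disjoint, so that
$$
\Lambda\,:=\,\bigoplus_{j=1}^r\,\bigoplus_{a\in A}H_6(aM_j,\ZZ)\,\to\,H_6(Y,\ZZ)
$$
preserves intersection forms, where $\Lambda$ is the orthogonal sum.
Since $\Lambda$ is definite, this map is injective and
$$
H_6(Y,\QQ)\,=\,\Lambda_\QQ\oplus\Lambda_\QQ^\perp.
$$

The group $\pi_1(B^*)$ is generated by meridians of the $\Delta_j$.
By the Picard--Lefschetz formula, such a meridian acts as the product of the
reflections in the pairwise orthogonal classes $a\delta$, $a\in A$, where
$\delta\in H_6(M_j,\ZZ)$ is its vanishing cycle.
Thus, $\pi_1(B^*)$ acts trivially on $\Lambda_\QQ^\perp$, and it acts on each
$H_6(aM_j,\ZZ)$ through the monodromy representation of $(Y_f,p_j)$.
It follows that its action on $H_6(Y,\ZZ)$ is the surjection $\pi_1(B^*)\to W$
defined by $\widetilde{B}\to B$, followed by a faithful action of $W$.
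This action commutes with that of $A$, because $A$ acts on the whole family.

We claim that $W\times A$ acts faithfully on $H_6(Y,\ZZ)$.
An element $a\neq1$ of $A$ has no fixed point on $Y$.
Outside the middle degree, the rational cohomology of $Y$ has a basis of six
powers of the hyperplane class, and $a$ fixes them.
By the Lefschetz fixed point formula, the trace of $a$ on $H_6(Y,\QQ)$ is $-6$.
Its trace on $\Lambda_\QQ$ is $0$, since it permutes the summands of $\Lambda$
without fixing any of them.
Hence, its trace on $\Lambda_\QQ^\perp$ is $-6$ and in particular, it acts
non-trivially there.
Since $W$ acts trivially on $\Lambda_\QQ^\perp$ and faithfully on $\Lambda$, the
claim follows.

By Minkowski's lemma, $W\times A$ acts freely on the set $\Omega$ of bases of
$H^6(Y,\FF_3)$.
Therefore, $(\widetilde{B}\times\Omega)/W$ is a disjoint union of copies of
$\widetilde{B}$, indexed by $\Omega/W$, and $A$ permutes these copies freely.
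This manifold is finite over $B$, and over $B^*$ it is $A$-equivariantly
isomorphic to $T^\sm$.
By uniqueness of the normalization, it is $A$-equivariantly isomorphic to
$T\times_SB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Let $Z$ be as in Proposition \ref{prop:codim} and put
$S':=S^\sm\cup(S\setminus Z)$.
Over $S^\sm$, the cover $T$ is \'etale and $A$ acts freely by Lemma
\ref{l:smooth}.
Over $S\setminus Z$, we apply Proposition \ref{prop:local}.
\end{proof}

Note that $T'\to S'$ is flat, because it is a finite morphism between smooth
schemes of the same pure dimension.

\section{Galois covers of stacks:~Theorem \ref{thm:stacks}}

We now map $\cX$ to $[S/\bK]$ by a general section of a vector bundle and pull
back the cover $T$.

\begin{proof}[Proof of Theorem \ref{thm:stacks}]
Let $\pi\colon\cX\to X$ be the coarse space morphism.
It is proper and a homeomorphism, the functor $\pi_*$ is exact on coherent
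sheaves, and $X$ is normal.

\emph{Step 1: the vector bundle.}
We may replace $A$ by its image in $\Aut(\cE)$.
Since $\cX$ is connected, the isotypic components of $\cE$ have constant rank,
and so, $A$ acts faithfully on every fiber.
Next, we replace $\cE$ by $\cE^{\oplus13}\oplus\OO_\cX^{\oplus13}$, where $A$ acts
trivially on the second summand.
Assumptions (a) and (b) still hold, and no stabilizer contains an element that
acts as a non-trivial scalar.
All fibers of $\cE$ are isomorphic to one representation $E$ of $A$, which
satisfies the assumptions of \S\ref{subsec:setup}.

Choose a multiple $d\geq56\,|A|$ of $|A|$ that is divisible by
$|A|\cdot|\Aut(x)|$ for all $x\in\Gamma$.
We use the notation of \S\ref{subsec:setup} for these data, and we put
$$
\cS\,:=\,\left((\Sym^d\cE^\vee)^A\right)^{\oplus c}.
$$
Since $X$ is quasi-projective, there are a line bundle $L$ on $X$ and a
finite-dimensional subspace
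$$
V\,\subseteq\,H^0(X,\pi_*\cS\otimes L)\,=\,H^0(\cX,\cS\otimes\pi^*L)
$$
that generates $\pi_*\cS\otimes L$.
Applying $\pi_*$ to the restriction of $\cS$ to the residual gerbe at a point
$x$, we see that the evaluation map
\begin{equation}\label{eq:eval}
V\,\to\,\cS_x^{\Aut(x)}\otimes L_x
\end{equation}
is surjective.
If $x\notin\Gamma$, then $\Aut(x)$ acts trivially on $\cS_x$ by (b).
Thus, $V$ generates $\cS\otimes\pi^*L$ on
$\cX^\circ:=\cX\setminus\pi^{-1}(\Gamma)$.

\emph{Step 2: the general section.}
The pair $(\cE,\pi^*L)$ defines a $\bK$-torsor on $\cX$, whose associated bundle
with fiber $S$ is $\cS\otimes\pi^*L$.
Hence, every $s\in V$ defines a morphism
$$
\sigma_s\,\colon\,\cX\,\to\,[S/\bK].
$$
On stabilizers, it induces the embedding
$\Aut(x)\to\GL(E)^A\times\{1\}$ given by $\cE_x$.

Choose an \'etale surjection $C\to\cX^\circ$ from a scheme of finite type on
which this torsor is trivial, and fix a trivialization.
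We obtain an evaluation morphism $e\colon C\times V\to S$.
It is smooth, because $C$ is smooth and $C\times V\to C\times S$ is a surjection
of vector bundles.
We write $s_C:=e(-,s)\colon C\to S$ and claim that a general $s\in V$ has the
following properties:
\begin{enumerate}
\item[(i)] $\sigma_s$ maps the points of $\Gamma$ to $[S^\sm/\bK]$,
\item[(ii)] $s_C^{-1}(S^\sm)$ is dense in $C$, and $s_C^{-1}(S\setminus S')$ has
codimension at least $7$,
\item[(iii)] the fiber product $C\times_{s_C,S}T'$ is smooth.
\end{enumerate}
Property (i) follows from \eqref{eq:eval}, Lemma
\ref{l:smooth}(\ref{l:smooth::exist}), and the finiteness of $\Gamma$.
Since $e$ is smooth, the closed subsets $e^{-1}(S\setminus S^\sm)$ and
$e^{-1}(S\setminus S')$ have codimension at least $1$ and $7$, respectively.
The same then holds for their general fibers over $V$, which is (ii).
Finally, $(C\times V)\times_ST'$ is smooth over $T'$ and hence, it is smooth by
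Theorem \ref{thm:level}.
Generic smoothness of its projection to $V$ gives (iii).

\emph{Step 3: the cover.}
We fix such an $s$ and define
$$
\cX'\,:=\,\sigma_s^{-1}\left([S'/\bK]\right),\qquad
\cU\,:=\,\cX'\times_{[S'/\bK]}[T'/\bK].
$$
By (i) and (ii), the open subset $X':=\pi(\cX')$ contains $\Gamma$ and its
complement has codimension at least $7$.
The morphism $\cU\to\cX'$ is representable, finite, flat, and surjective.
The stack $\cU$ is smooth at the points over $\cX^\circ$ by (iii).
It is also smooth at the points over $\Gamma$, where $\cU\to\cX'$ is \'etale
by (i).

Let $u$ be a point of $\cU$ over $x$, and let $f\in S'$ represent $\sigma_s(x)$.
Then, $\Aut(u)$ is the stabilizer of a point of $T_f$ in
$\Aut(x)\subset\GL(E)^A$.
If $x\notin\Gamma$, then $\Aut(x)\subseteq A$, which acts freely on $T_f$ by
Theorem \ref{thm:level}.
If $x\in\Gamma$, then $\Aut(x)$ acts freely on $T_f$ by Lemma
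\ref{l:smooth}(\ref{l:smooth::free}).
Thus, all stabilizers of $\cU$ are trivial and $\cU$ is an algebraic space.
The morphism $\cU\to X'$ is proper and quasi-finite, hence finite.
In particular, $\cU$ is a smooth quasi-projective scheme.

The action of $G_0$ on $T'$ commutes with $\bK$, so that $G_0$ acts on $\cU$ over
$\cX'$.
Over the dense open substack $\cX^\sm:=\sigma_s^{-1}([S^\sm/\bK])$, the cover
$\cU$ restricts to a $G_0$-torsor $\cU^\sm$.
Thus, $\cX^\sm=[\cU^\sm/G_0]$ and $\pi(\cX^\sm)=\cU^\sm/G_0$.
By flatness, $\cU^\sm$ is dense in $\cU$.
It follows that $\cU/G_0\to X'$ is a finite birational morphism of varieties,
and it is an isomorphism since $X'$ is normal.
In particular, $G_0$ permutes the connected components of $\cU$ transitively.
If $U$ is one of them and $G\subseteq G_0$ is its stabilizer, then $U/G=X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brauer}]
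Represent $\alpha$ by an Azumaya algebra of degree $m$, and let $\cX\to X$ be the
$\mu_m$-gerbe of liftings of the associated $\PGL_m$-torsor to $\SL_m$.
It carries a tautological vector bundle $\cE$ of rank $m$, whose endomorphism
algebra is the pullback of the Azumaya algebra.
All stabilizers are equal to $\mu_m$, and they act faithfully on $\cE$ by
scalars.
Thus, Theorem \ref{thm:stacks} applies with $A=\mu_m$ and $\Gamma=\emptyset$.
The resulting Galois cover $U\to X$ factors through $\cX$, and hence,
$\alpha_U=0$.
\end{proof}

\section{Global quotients:~Theorem \ref{thm:main}}

Let $X$ be a quasi-projective variety with quotient singularities.
By \cite[Proposition 2.8]{Vistoli}, it is the coarse space of its
\emph{canonical stack} $\pi\colon\cX\to X$.
This is a smooth and separated Deligne--Mumford stack, $\pi$ is an isomorphism
over the smooth locus of $X$, and $\Aut(x)=H_x$ acts on the tangent space at $x$
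by its defining representation.

In each of the three cases, we will find $\cE$, $A$, and $\Gamma$ as in Theorem
\ref{thm:stacks}.
This shows that $X$ is a global quotient outside codimension $7$, and for
$\dim X\leq6$, it proves Theorem \ref{thm:main}.

\subsection{Isolated singularities}
Let $\cE$ be the tangent bundle of $\cX$, let $A$ be trivial, and let $\Gamma$ be
the singular locus of $X$.
All stabilizers act faithfully on $\cE$, and they are trivial outside $\Gamma$.
This proves case (\ref{case:isolated}).

\subsection{Split abelian singularities}
For $X_1\to X$ \'etale, the stack $\cX\times_XX_1$ is smooth and it agrees with
$X_1$ outside codimension $2$.
Thus, $\Pic(\cX\times_XX_1)=\Cl(X_1)$ and
$$
\sCl_X\,=\,R^1\pi_*\GG_m.
$$
The germ at $x$ of the class of a line bundle is the character by which $H_x$
acts on its fiber.
Let $m$ be a common multiple of the orders of all local groups, so that $m$
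annihilates $\sCl_X$.
Since $\pi_*\GG_m=\GG_m$, the Leray spectral sequence gives an exact sequence
$$
\Cl(X)\,\to\,H^0(X,\sCl_X)\,\xrightarrow{\ \partial\ }\,H^2(X,\GG_m).
$$
A section $\chi$ with $\partial\chi\neq0$ does not come from a line bundle on
$\cX$.
However, it does come from a vector bundle.

\begin{Lemma}\label{l:bundle}
For every $\chi\in H^0(X,\sCl_X)$, there exists a vector bundle $\cE_\chi$ of
positive rank on $\cX$, such that each $H_x$ acts on the fiber at $x$ by scalar
multiplication with the character $\chi_x$.
\end{Lemma}

\begin{proof}
For $X_1\to X$ \'etale, let $\cG(X_1)$ be the groupoid of line bundles on
$\cX\times_XX_1$ whose class in $H^0(X_1,\sCl_X)$ is the restriction of $\chi$.
This defines a $\GG_m$-gerbe on $X$.
Its class is $\pm\partial\chi$, which is annihilated by $m$.

By Gabber's theorem, every torsion class in $H^2(X,\GG_m)$ of a quasi-projective
scheme $X$ is represented by an Azumaya algebra, see \cite{deJong} or
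\cite[Theorem 4.2.1]{CTS}.
Equivalently, $\cG$ carries a vector bundle $F$ of positive rank and weight
$-1$.
That is, to every $M\in\cG(X_1)$ there is associated a vector bundle $F(M)$ on
$X_1$, functorially and compatibly with restriction, such that
$\lambda\in\GG_m(X_1)=\Aut(M)$ acts on $F(M)$ as $\lambda^{-1}$.

Any two objects $M,M'$ of $\cG(X_1)$ are locally isomorphic, and the induced
isomorphism
$$
M\otimes\pi^*F(M)\,\cong\,M'\otimes\pi^*F(M')
$$
is independent of the choice of $M\cong M'$.
Hence, these bundles glue to a vector bundle $\cE_\chi$ on $\cX$.
The group $H_x$ acts on $M_x$ by $\chi_x$ and trivially on the fiber of
$\pi^*F(M)$.
\end{proof}

Now, assume that the singularities of $X$ are split abelian.
The characters of an abelian group separate its elements.
Thus, for every $x$, there is a finite sum of bundles $\cE_\chi$ on whose fiber
$H_x$ acts faithfully.
Since the inertia of $\cX$ is finite and unramified, the locus where the
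stabilizers act faithfully on a given vector bundle is open.
By quasi-compactness, there are $\chi_1,\ldots,\chi_r$ such that all stabilizers
act faithfully on
$$
\cE\,:=\,\cE_{\chi_1}\oplus\cdots\oplus\cE_{\chi_r}.
$$
Let $A:=\mu_m^r$ act by scaling the summands.
By Lemma \ref{l:bundle}, every stabilizer acts through $A$, so that Theorem
\ref{thm:stacks} applies with $\Gamma=\emptyset$.
This proves case (\ref{case:split}).

\subsection{Local groups of order two}
Assume that all local groups have order at most $2$.
Then, the stalk of $\sCl_X$ is $\ZZ/2$ at the singular points and zero elsewhere.
\'Etale locally around a singular point, $\cX$ is the quotient stack of a smooth
variety by an involution, and the singular locus of $X$ is the image of the
fixed locus.
The sign character defines a local section of $\sCl_X$ that is non-zero at all
singular points of this chart.
This property determines the section uniquely.
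Hence, these local sections and the zero section on the smooth locus glue to a
global section that generates all stalks.
Thus, the singularities of $X$ are split abelian, and case (\ref{case:two})
follows from case (\ref{case:split}).
This completes the proof of Theorem \ref{thm:main}.\qed

\begin{Remark}
More generally, assume that the $H_x$ are abelian and that their order is locally
constant on the singular locus.
The same charts show that $\sCl_X$ is a local system on the singular locus,
extended by zero.
The singularities are then split abelian if and only if this local system has
trivial monodromy.
For example, Theorem \ref{thm:main} applies to a quasi-projective threefold that
is singular along disjoint copies of $\PP^1$, with constant cyclic transversal
type along each of them.
\end{Remark}

\end{document}
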